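\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,mathtools,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newcommand{\tup}[1]{\overline{#1}}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\geT}{\geq_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\da}{\mathbf a}
\newcommand{\db}{\mathbf b}
\newcommand{\cC}{\mathcal C}
\newcommand{\tm}{\operatorname{time}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{known}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{introdefn}{Definition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Exact degrees for existentially closed groups]{Exact Degrees for Constructions of Existentially Closed Groups}
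\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Scott showed that the halting problem is the least oracle that computes an existentially closed group, and asked whether it computes two such groups that are relatively atomic, meaning that their common finitely generated subgroups all have solvable word problem. We show that it does not, and we determine the oracles that do. A Turing degree computes a relatively atomic pair if and only if it lies above $0'$ and computes a function that no $0'$-computable function dominates. The same degrees are exactly those that compute an existentially closed group whose finitely presented subgroups all have solvable word problem.

We also find, for every finitely generated group $G$, the least degree of an existentially closed group containing $G$. This corrects the value given by Scott. For finitely presented $G$ it can be any degree that is c.e.\ in and above $0'$.
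\end{abstract}

\maketitle

\section*{Overview of results}

Existentially closed groups, introduced by W.~R.~Scott \cite{WRScott}, solve every finite system of equations and inequations that can be solved over them. A countable one is determined by its finitely generated subgroups. I.~Scott \cite{Scott} identified $0'$ as the cost of building some existentially closed group. This paper determines the cost when we also wish to control the subgroups, either by including a given one or by keeping out those with unsolvable word problem.

For inclusion, we show that the degrees computing an existentially closed supergroup of a finitely generated group $G$ form the cone above a set $J(G)$, which lists the c.e.\ Horn theories true of the generators of $G$ (Theorem~\ref{A}). The trivial group gives Scott's theorem on $0'$.

For exclusion, we find an obstruction. Any two $0'$-computable existentially closed groups share a finitely presented subgroup with unsolvable word problem. So do all the groups in a uniformly $0'$-computable sequence, and $0'$ may be replaced by any $0'$-dominated degree (Theorem~\ref{B}). This answers the question in \cite[Section 7]{Scott} in the negative. Our principal result is that there is no other obstruction: the degrees computing a relatively atomic pair are precisely those that are hyperimmune over $0'$ (Theorem~\ref{C}).

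\section*{Introduction}

We begin with the definitions and the earlier work needed to state the results. All groups are countable. A \emph{system} is a finite set of equations $w=1$ and inequations $w\neq1$. A system with parameters in a group $H$ is \emph{solvable over $H$} if it has a solution in some supergroup of $H$.

\begin{introdefn}
A group $M$ is \emph{existentially closed} if every system that is solvable over $M$ has a solution in $M$.
\end{introdefn}

The subgroups that no existentially closed group can avoid were identified by Neumann and Macintyre.

\begin{known}[\cite{Neumann}, \cite{Mac}]
A finitely generated group embeds in all existentially closed groups if and only if its word problem is solvable.
\end{known}

By a theorem of Rips \cite{Rips}, these are also the groups whose quantifier-free type is isolated by an existential formula. This explains the following terminology from \cite{Scott}.

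\begin{introdefn}
Two existentially closed groups are \emph{relatively atomic} if every finitely generated group that embeds in both has solvable word problem.
\end{introdefn}

Each existentially closed group has some finitely generated subgroup with unsolvable word problem \cite{Mac2}. Nevertheless, relatively atomic pairs exist \cite[Theorem 4.1.4]{Hodges}. Ziegler \cite{Ziegler} described the possible collections of finitely generated subgroups in terms of a reducibility between word problems, and the resulting degree structure has recently been studied in \cite{JLS}.

The Turing degrees of the existentially closed groups themselves were investigated by Scott, whose paper is the closest to ours. We start from two of its results.

\begin{known}[{\cite[Sections 4 and 7]{Scott}}]
A degree computes an existentially closed group if and only if it computes $0'$. Every degree that is c.e.\ in $0'$ and strictly above $0'$ computes a relatively atomic pair.
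\end{known}

Our first theorem extends the first statement to supergroups of any finitely generated group $G$. Let $J(G)$ be the set of indices of the c.e.\ Horn theories satisfied by a fixed generating tuple of $G$ (Definition~\ref{def:horn}).

\begin{restatable}{mainthm}{ThmA}\label{A}
Let $G$ be a finitely generated group. A set $X$ computes an existentially closed supergroup of $G$ if and only if $J(G)\leT X$. As $G$ ranges over the finitely presented groups, the degrees of the sets $J(G)$ are exactly the degrees c.e.\ in and above $0'$.
\end{restatable}

In \cite[Section 5]{Scott} the least degree of such a supergroup is stated to be that of a set $K_{W(G)}$, which has degree $0'$ for every finitely presented $G$. That set is a valid lower bound, but Theorem~\ref{A} shows that it is not always attained. Section~\ref{sec:compare} locates the discrepancy.

Scott left open whether $0'$ computes a relatively atomic pair, and which degrees do. Call a degree \emph{$\db$-dominated} if each function it computes is dominated by a $\db$-computable function. Say that $\da$ is \emph{hyperimmune over $\db$} if $\da\geq\db$ and $\da$ is not $\db$-dominated.

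\begin{restatable}{mainthm}{ThmB}\label{B}
Let $\mathcal M$ be a collection of existentially closed groups. Suppose that either
\begin{enumerate}
\item $\mathcal M$ is a sequence computed uniformly by a $0'$-dominated degree, or
\item $\mathcal M$ is finite, and each member is computed by some $0'$-dominated degree.
\end{enumerate}
Then some finitely presented group with unsolvable word problem embeds in every member of $\mathcal M$.
\end{restatable}

A matching construction gives the exact characterisation.

\begin{restatable}{mainthm}{ThmC}\label{C}
The following are equivalent for a Turing degree $\da$.
\begin{enumerate}
\item $\da$ is hyperimmune over $0'$.
\item $\da$ computes two relatively atomic existentially closed groups.
\item $\da$ uniformly computes a sequence of existentially closed groups such that every finitely generated group embedding in all of them has solvable word problem.
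\item $\da$ computes an existentially closed group whose finitely presented subgroups all have solvable word problem.
\item $\da$ is the degree of an existentially closed group in which every finitely generated subgroup with $0'$-computable word problem has solvable word problem.
\end{enumerate}
\end{restatable}

By the relativised results of Miller and Martin \cite{MM}, condition (1) holds whenever $0'<\da\leq0''$, and it fails for continuum many degrees above $0'$. So Theorem~\ref{C} contains Scott's upper bound, and it also shows that being strictly above $0'$ is not enough. A group as in (5) is relatively atomic with all the $0'$-computable existentially closed groups at once.

The same class of degrees appears in work of Barmpalias, Downey and Ng \cite{BDN} on jump inversion in $\Pi^0_1$ classes, as the jumps of the weakly $2$-random sets that are not $2$-random. Hyperimmunity is also known to govern the omission of partial types in decidable theories \cite{HSS}. Our construction uses a technique from that circle of ideas, due to Kurtz \cite{Kurtz}. The main new step is the lower bound, Theorem~\ref{B}.

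Section 1 fixes notation and lists the results we quote. Section 2 shows how to express c.e.\ Horn theories by finite systems, and Section 3 proves Theorem~\ref{A}. Section 4 records members of $\Pi^0_1$ classes inside existentially closed groups. Section 5 uses this to prove Theorem~\ref{B}, and Section 6 proves Theorem~\ref{C}.

\section{Background}

\subsection{Computability}

We write $W_e$ for the $e$th c.e.\ set, $W_{e,s}$ for its finite part at stage $s$, and $\Phi_e$ for the $e$th Turing functional. For a binary string $\tau$, the notation $\tau\prec X$ means that $\tau$ is an initial segment of $X$. Finite objects are identified with their codes. A function $f$ \emph{dominates} $g$ if $g(n)\leq f(n)$ for all but finitely many $n$.

A \emph{copy} of an infinite group is an isomorphic group with domain $\omega$. An oracle \emph{computes} the group if it computes the operations of a copy. The \emph{degree} of the group is the least degree that computes it, when there is one.

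For a tuple $\tup a$ in a group, $W(\tup a)$ is the set of words $w$ with $w(\tup a)=1$. If $\tup a$ generates $G$ we also write $W(G)$. Its Turing degree does not depend on the generators, and it is computed by every copy of every supergroup of $G$.

\subsection{Embedding theorems}

We use HNN extensions \cite{HNN}: an isomorphism between two subgroups of $H$ is induced by conjugation in a supergroup of $H$. We write $u^s=s^{-1}us$ and $[u,r]=u^{-1}r^{-1}ur$.

\begin{theorem}[Higman \cite{Higman}, Clapham \cite{Clapham}]\label{higman}
A finitely generated group $H$ with a c.e.\ set of relators embeds in a finitely presented group $G$ with $W(G)\eqT W(H)$.
\end{theorem}

The next three lemmas are standard consequences of these results.

\begin{lemma}\label{fp}
For each c.e.\ set $C$ there is a finitely presented group $G$ with $C\leq_{\mathrm m}W(G)\leT C$.
\end{lemma}

\begin{proof}
The group $H=\langle a,b,c,d\mid a^{-n}ba^n=c^{-n}dc^n\ (n\in C)\rangle$ is an amalgamated product of two free groups. Membership in the amalgamated subgroups, and the isomorphism between them, are $C$-computable. By the normal form theorem, $W(H)\leT C$, and $a^{-n}ba^n=c^{-n}dc^n$ holds only for $n\in C$. Now apply Theorem~\ref{higman}.
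\end{proof}

For the rest of the paper, fix the words
\[
\theta_n(x,y,z)=z^{-1}\xi_n z\,\xi_n^{-1},\qquad\text{where }\xi_n=y^{-n}xy^n .
\]

\begin{lemma}\label{theta}
For any sequence $(h_n)_{n<\omega}$ in a group $H$, the natural map from $H$ to
$\langle H,x,y,z\mid\theta_n(x,y,z)=h_n\ (n<\omega)\rangle$ is injective.
\end{lemma}

\begin{proof}
In $H*F(x,y)$ the $\xi_n$ freely generate a free group. So do the $h_n\xi_n$, since the retraction onto $F(x,y)$ sends them to the $\xi_n$. The displayed group is the HNN extension along $\xi_n\mapsto h_n\xi_n$.
\end{proof}

\begin{lemma}\label{universal}
There is a finitely presented group $U$ with the following property. From $k$ and an index for a c.e.\ set $R$ of words in $x_1,\dots,x_k$, one can compute words $\beta_1,\dots,\beta_k$ in the generators of $U$ such that $x_j\mapsto\beta_j$ embeds $\langle\tup x\mid R\rangle$ in $U$.
\end{lemma}

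\begin{proof}
Take the free product of the groups $\langle\tup x\mid R\rangle$ over all $k$ and all indices, and list its generators effectively as $h_0,h_1,\dots$. Lemma~\ref{theta} embeds it in a group on $x,y,z$ with a c.e.\ set of relators, sending $h_n$ to $\theta_n$. Embed that group in a finitely presented $U$, and fix words for the images of $x,y,z$.
\end{proof}

\section{Horn theories in existentially closed groups}

This section shows that a single system can express infinitely many implications between equations. The idea is due to Ziegler \cite{Ziegler}, as is its use to describe the existential formulas true of a tuple. We give a proof because we need the translation to be uniform.

\begin{defn}\label{def:horn}
A \emph{Horn clause} in a finite tuple of variables $\tup x$ is a formula
\[
u_1=1\wedge\dots\wedge u_m=1\ \to\ v=1
\qquad\text{or}\qquad
u_1=1\wedge\dots\wedge u_m=1\ \to\ \bot ,
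\]
where $m\geq0$ and the $u_i$ and $v$ are words in $\tup x$. A \emph{Horn theory} is a set of such clauses. Let $T_e(\tup x)$ be the $e$th c.e.\ Horn theory in $\tup x$. For a group $G$ with finite generating tuple $\tup g$, put
\[
J(G)=\{e: G\models T_e(\tup g)\}.
\]
\end{defn}

\begin{prop}\label{horn}
From an index for a c.e.\ Horn theory $T(\tup x)$ one can compute a system $\sigma_T(\tup x,\tup y)$ such that, for every group $H$ and every $\tup a\in H$,
\[
H\models T(\tup a)\iff\sigma_T(\tup a,\tup y)\text{ is solvable over }H.
\]
\end{prop}

\begin{proof}
\emph{Step 1: equations.} Suppose that $T=\{r=1:r\in R\}$, and take $\tup\beta$ from Lemma~\ref{universal}. The unknowns of $\sigma_T$ are a letter $t$ and a tuple $\tup u$ corresponding to the generators of $U$. Its equations are the defining relations of $U$ in $\tup u$, together with
\[
[\beta_i(\tup u),x_j]=1,\qquad t^{-1}\beta_j(\tup u)\,t=\beta_j(\tup u)\,x_j\qquad(1\leq i,j\leq k).
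\]
In a solution with $\tup x=\tup a$, each $r\in R$ satisfies $r(\tup\beta)=1$, and hence
\[
1=t^{-1}r(\tup\beta)\,t=r(\beta_1a_1,\dots,\beta_ka_k)=r(\tup\beta)\,r(\tup a)=r(\tup a).
\]
Conversely, if $H\models T(\tup a)$, then $\beta_j\mapsto a_j$ defines a homomorphism $\langle\tup\beta\rangle\to H$. So $(\beta_j,1)\mapsto(\beta_j,a_j)$ defines an isomorphism between subgroups of $U\times H$. The corresponding HNN extension contains a solution.

\emph{Step 2: clauses without $\bot$.} Let $u_1,\dots,u_m,v$ be elements of a group $H$. We claim that the implication $\bigwedge_iu_i=1\to v=1$ holds if and only if the equation
\begin{equation}\label{eq:clause}
v=\prod_{i=1}^m[u_i,r_i]^{s_i}\,[u_i,r_i]^{s_i'}
\end{equation}
in the unknowns $r_i,s_i,s_i'$ is solvable over $H$.

If all the $u_i$ are trivial, then \eqref{eq:clause} says that $v=1$, and the claim holds. Otherwise the implication is true, and we must solve \eqref{eq:clause}. Choose $i$ with $u_i\neq1$, and set the unknowns with other subscripts equal to $1$. In $H*\langle r_i\rangle$ the elements $[u_i,r_i]$, $vr_i^{-1}$ and $r_i$ all have infinite order. Two HNN extensions provide $s_i$ and $s_i'$ conjugating the first of them to the second and the third. This proves the claim.

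Now suppose that $\bot$ does not occur in $T$. Write down \eqref{eq:clause} for every clause, using disjoint sets of unknowns from a list $z_0,z_1,\dots$. By the claim, and by taking the union of a chain of extensions, $H\models T(\tup a)$ if and only if these equations are simultaneously solvable over $H$. By Lemma~\ref{theta}, this remains true when each $z_n$ is replaced by $\theta_n(\tup w)$, for a new triple $\tup w$. We now have a c.e.\ set of equations in the finite tuple $\tup x,\tup w$. Apply Step 1 to it, and count $\tup w$ among the unknowns.

\emph{Step 3: the general case.} Take a new variable $q$, replace $\bot$ throughout by $q=1$, and apply Step 2. Add the inequation $q\neq1$, and count $q$ among the unknowns.
\end{proof}

\begin{cor}\label{decide}
Let $M$ be existentially closed.
\begin{enumerate}
\item Let $T(\tup x,\tup y)$ be a c.e.\ Horn theory and let $\tup a\in M$. If $T(\tup a,\tup y)$ is satisfied in a supergroup of $M$, then it is satisfied in $M$.
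\item A copy of $M$ decides whether $M\models T_e(\tup a)$, uniformly in the copy, $e$ and $\tup a$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the system $\sigma_T(\tup a,\tup y,\tup z)$ is solvable over $M$, so it has a solution $\tup b,\tup c$ in $M$. Then $M\models T(\tup a,\tup b)$.

For (2), search simultaneously for a clause of $T_e$ that fails of $\tup a$ and for a solution of $\sigma_{T_e}(\tup a,\tup y)$ in $M$. Exactly one of the searches succeeds.
\end{proof}

\section{The least degree of an existentially closed supergroup}

Corollary~\ref{decide} already gives the lower bound in Theorem~\ref{A}. For the upper bound we use a Henkin construction, which we will need again in Section 6. Fix a group $G$ with finite generating tuple $\tup g$.

\subsection{Building groups from conditions}

Let $\cC$ be a countably infinite set of new constants. A \emph{$G$-condition} is a system in $\tup g$ and $\cC$ that is solvable over $G$ when the constants from $\cC$ are treated as unknowns.

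List effectively as $\psi_0,\psi_1,\dots$ all systems $\psi(\tup y)$ with constants from $\tup g$ and $\cC$, allowing $\tup y$ to be empty. Given a $G$-condition $p$, let $\tup d$ be the first tuple of distinct constants from $\cC$, of the appropriate length, that occur in neither $p$ nor $\psi_s$. Define
\[
E_s(p)=\begin{cases}p\cup\psi_s(\tup d)&\text{if this is a $G$-condition,}\\ p&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{henkin}
Let $p_s\subseteq q_s$ be $G$-conditions with $p_{s+1}=E_s(q_s)$ for all $s$. Then there is an existentially closed group $M\geq G$, generated by $\tup g$ and $\cC$, that satisfies every $p_s$ and is computed by the sequence $(p_s)$.
\end{lemma}

\begin{proof}
Let $p=\bigcup_sp_s$. Given a word $w$, choose $s,t$ with $\psi_s=\{w=1\}$ and $\psi_t=\{w\neq1\}$. A solution of $q_{\max(s,t)}$ satisfies one of these two systems, and that one is contained in $p$. They cannot both be. So $N=\{w:(w=1)\in p\}$ is computable from $(p_s)$.

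Each finite part of $p$ holds in a supergroup of $G$. Hence $N$ is a normal subgroup of the free group on $\tup g$ and $\cC$, and its words in $\tup g$ alone form $W(\tup g)$. The quotient $M$ therefore contains $G$ and satisfies $p$.

Every system with parameters in $M$ is represented by some $\psi_s$. If it has a solution in a supergroup of $M$, then reinterpreting $\tup d$ as that solution shows that $q_s\cup\psi_s(\tup d)$ is a $G$-condition. So $M\models\psi_s(\tup d)$. Thus $M$ is existentially closed, and in particular infinite. Listing the least word in each coset of $N$ gives the required copy.
\end{proof}

\begin{lemma}\label{conditions}
The set of $G$-conditions is computable from $J(G)$.
\end{lemma}

\begin{proof}
Let $p$ be a system, and let $p^+$ and $p^-$ be the sets of words in its equations and inequations. Let $F$ be the free group on $\tup g$ and the other constants of $p$, and let $N$ be the normal closure of $W(\tup g)\cup p^+$ in $F$. Then $p$ is a $G$-condition if and only if
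\begin{equation}\label{eq:solvable}
N\cap F(\tup g)=W(\tup g)\quad\text{and}\quad N\cap p^-=\emptyset .
\end{equation}
Indeed, every word of $N$ is trivial in any solution over $G$, and if \eqref{eq:solvable} holds then $F/N$ contains a solution.

Define a Horn theory as follows. For each finite $D\subseteq F(\tup g)$, let $N_D$ be the normal closure of $D\cup p^+$ in $F$. Include the clause $\bigwedge_{u\in D}u=1\to v=1$ for each $v\in N_D\cap F(\tup g)$. Include the clause $\bigwedge_{u\in D}u=1\to\bot$ if $N_D$ meets $p^-$. This theory is c.e.\ uniformly in $p$. Since $N$ is the union of the $N_D$ with $D\subseteq W(\tup g)$, the theory holds of $\tup g$ in $G$ exactly when \eqref{eq:solvable} holds.
\end{proof}

\subsection{The degree of $J(G)$}

The complement of $J(G)$ is c.e.\ in $W(G)$. Also, $J(G)$ decides whether $n\in0'$, using the theory that enumerates the clause $\bot$ if and when $n$ enters $0'$. Thus
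\begin{equation}\label{eq:bounds}
0'\leT J(G)\leT W(G)'.
\end{equation}
In particular $J(G)\eqT0'$ when $G$ is trivial.

\ThmA*

\begin{proof}
A copy of an existentially closed supergroup of $G$ computes $J(G)$, by Corollary~\ref{decide}(2) applied to the image of $\tup g$. Conversely, by Lemma~\ref{conditions}, $J(G)$ computes the sequence given by $p_0=\emptyset$ and $p_{s+1}=E_s(p_s)$. Lemma~\ref{henkin} then gives a supergroup.

If $G$ is finitely presented, then $W(G)\leT0'$, so the complement of $J(G)$ is c.e.\ in $0'$. It computes $0'$ by \eqref{eq:bounds}.

Now let $\da$ be c.e.\ in and above $0'$. By the Sacks jump theorem \cite{Sacks}, there is a c.e.\ set $C$ with $C'\in\da$. The collection of finite sets that meet $C$ is c.e.\ and Turing equivalent to $C$. Applying Lemma~\ref{fp} to it, we obtain a finitely presented $G$ with $W(G)\leT C$, and a computable family of words $u_D$ such that $u_D(\tup g)=1$ if and only if $D\cap C\neq\emptyset$. For a binary string $\tau$, let $\gamma_\tau$ be the clause
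\[
\bigwedge_{\tau(n)=1}u_{\{n\}}=1\ \to\ u_{\{n\,:\,\tau(n)=0\}}=1 .
\]
It fails of $\tup g$ exactly when $\tau\prec C$. Hence $e\notin C'$ if and only if $\tup g$ satisfies $\{\gamma_\tau:\Phi_e^\tau(e)\!\downarrow\}$. It follows that $C'\leT J(G)\leT W(G)'\leT C'$.
\end{proof}

\subsection{Comparison with the enumeration-theoretic bound}\label{sec:compare}

The set used in \cite[Section 5]{Scott} is
\[
K_{W(G)}=\{\langle k,n\rangle:\text{there is a finite $D\subseteq W(G)$ with }\langle n,D\rangle\in W_k\}.
\]
Its complement reduces to $J(G)$ using only clauses with conclusion $\bot$. It is c.e.\ when $G$ is finitely presented. However, Theorem~\ref{A} gives a finitely presented $G$ all of whose existentially closed supergroups compute $0''$. So $K_{W(G)}$ need not compute such a supergroup.

The same example affects the existentially closed group $M_0$ whose finitely generated subgroups are exactly those with c.e.\ word problem. It is stated in \cite[Section 4.2]{Scott} that $0'$ computes $M_0$. Since $M_0$ contains every finitely presented group, each of its copies in fact computes $0''$.

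The argument there uses an effective Fra\"iss\'e theorem, which requires an extension procedure that halts \emph{only} on solvable systems. The procedure given is checked on solvable systems alone. Recognising those systems involves the first condition of \eqref{eq:solvable}, which $0'$ cannot decide in general. Scott's statements that $0'$ computes some existentially closed group, and that $W(G)'$ computes one containing $G$, remain true. Both follow from Theorem~\ref{A} and \eqref{eq:bounds}.

\section{Recording sets in existentially closed groups}

A Horn clause cannot in general say that a string is not an initial segment of a set $X$, since that statement may have several positive disjuncts. We get around this by storing the lexicographic left cut of $X$, a device familiar from Jockusch's semirecursive sets \cite{Jockusch}. Index the words $\theta_n$ by binary strings.

\begin{defn}
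A triple $\tup a$ in a group \emph{records} $X\in2^\omega$ if, for every string $\tau$,
\[
\theta_\tau(\tup a)=1\iff\tau\leq_{\mathrm{lex}}X\restriction|\tau| .
\]
A group \emph{records} $X$ if one of its triples does.
\end{defn}

Let $T_{\mathrm{cut}}$ be the computable Horn theory with the following clauses:
\begin{itemize}
\item $\theta_\lambda=1$, where $\lambda$ is the empty string;
\item $\theta_\tau=1\to\theta_\rho=1$, whenever $|\rho|=|\tau|$ and $\rho<_{\mathrm{lex}}\tau$;
\item $\theta_\tau=1\to\theta_{\tau0}=1$ and $\theta_{\tau0}=1\to\theta_\tau=1$, for every $\tau$.
\end{itemize}
Let $\nu_\tau$ be the clause $\theta_\tau=1\to\theta_{\tau^+}=1$, where $\tau^+$ is the lexicographically next string of length $|\tau|$. If there is no next string, let $\nu_\tau$ be $\theta_\tau=1\to\bot$.

\begin{lemma}\label{cut}
A triple satisfies $T_{\mathrm{cut}}$ if and only if it records some set. If $\tup a$ records $X$, then $\nu_\tau(\tup a)$ holds if and only if $\tau\not\prec X$.
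\end{lemma}

\begin{proof}
A recording triple clearly satisfies $T_{\mathrm{cut}}$. Conversely, suppose that $\tup a$ satisfies it, and let $S=\{\tau:\theta_\tau(\tup a)=1\}$. The strings of length $n$ in $S$ form a nonempty lexicographic initial segment of $2^n$. Let $\mu_n$ be the greatest of them.

Since $\mu_n0\in S$, we have $\mu_{n+1}\restriction n\geq_{\mathrm{lex}}\mu_n$. Since $(\mu_{n+1}\restriction n)0\in S$, we also have $\mu_{n+1}\restriction n\in S$. So $\mu_{n+1}$ extends $\mu_n$, and $\tup a$ records $\bigcup_n\mu_n$. Finally, $\nu_\tau(\tup a)$ fails exactly when $\tau=\mu_{|\tau|}$.
\end{proof}

\begin{prop}\label{record}
Let $M$ be existentially closed.
\begin{enumerate}
\item $M$ records a member of every nonempty $\Pi^0_1$ class $P\subseteq2^\omega$.
\item From a copy of $M$ one can uniformly compute $\bigoplus_kX_k'$, for some list $X_0,X_1,\dots$ of all the sets that $M$ records.
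\item Suppose that $M$ records $X$. Then every finitely generated group $H$ whose word problem is c.e.\ and $X$-computable embeds in $M$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a c.e.\ set $V$ of strings such that $P$ consists of the sets with no initial segment in $V$. By Lemma~\ref{cut}, a triple satisfies $T_{\mathrm{cut}}\cup\{\nu_\tau:\tau\in V\}$ exactly when it records a member of $P$. By Lemma~\ref{theta}, every set is recorded in some supergroup of $M$. Now apply Corollary~\ref{decide}(1).

(2) By Corollary~\ref{decide}(2), the copy decides which triples satisfy $T_{\mathrm{cut}}$. There is such a triple by (1), so the copy can list them, with repetitions allowed. If $\tup a$ records $X$, then $e\notin X'$ if and only if $\tup a$ satisfies $\{\nu_\tau:\Phi_e^\tau(e)\!\downarrow\}$. The copy decides this too, uniformly in $\tup a$ and $e$.

(3) Let $\tup h$ generate $H$, and let $\Phi^X$ be the characteristic function of $W(\tup h)$. Let $\tup a\in M$ record $X$. Consider the c.e.\ theory $T(\tup x,\tup y)$ consisting of
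\[
w(\tup y)=1\quad\text{for }w\in W(\tup h),
\qquad\qquad
w(\tup y)=1\to\nu_\tau(\tup x)\quad\text{whenever }\Phi^\tau(w)\!\downarrow=0 .
\]
A formula of the second kind is equivalent to a Horn clause, obtained by adding one hypothesis to $\nu_\tau$.

If $w(\tup h)=1$ and $\Phi^\tau(w)=0$, then $\tau\not\prec X$. So $T(\tup a,\tup h)$ holds in $M\times H$. By Corollary~\ref{decide}(1), there is $\tup b\in M$ with $M\models T(\tup a,\tup b)$. Certainly $W(\tup h)\subseteq W(\tup b)$. If $w\notin W(\tup h)$, choose $\tau\prec X$ with $\Phi^\tau(w)=0$. Then $\nu_\tau(\tup a)$ fails, so $w(\tup b)\neq1$. Hence $\langle\tup b\rangle\cong H$.
\end{proof}

\section{Common subgroups with unsolvable word problem}

We now prove Theorem~\ref{B}. An existentially closed group must record some member of any nonempty $\Pi^0_1$ class. We will design a class for which a group of $0'$-dominated degree has only one choice, up to finite difference.

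\subsection{A class with one slowly growing member}

For $X\subseteq\omega$, write $X^{[e]}=\{n:\langle e,n\rangle\in X\}$, and put
\[
m_X(e)=\begin{cases}\min X^{[e]}&\text{if }X^{[e]}\neq\emptyset,\\0&\text{otherwise.}\end{cases}
\]
Note that $m_X$ is uniformly computable from $X'$. The next construction is in the spirit of Ku\v cera's solution to Post's problem \cite{Kucera86}. Here we approximate only a bound on $m_X$, and $X$ is not assumed to be $\Delta^0_2$.

\begin{lemma}\label{trap}
For every function $f\leT0'$ there are a noncomputable c.e.\ set $C$ and a $\Pi^0_1$ class $P\ni C$ with the following property. If $X\in P$ and $f$ dominates $m_X$, then $X$ differs finitely from $C$.
\end{lemma}

\begin{proof}
Let $(f_s)$ be a computable approximation to $f$, and put $b_s(e)=\max_{t\leq s}f_t(e)$. This is nondecreasing in $s$, and it has a finite limit $b(e)\geq f(e)$.

\emph{Construction.} Say that $e$ \emph{acts} at the first stage $s$, if there is one, at which $\langle e,n\rangle\in W_{e,s}$ for some $n>b_s(e)$. Let $n_e$ be the least such $n$ at that stage, and let
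\[
C=\{\langle e,n_e\rangle:e\text{ acts}\}.
\]
Let $P$ be the class of sets $X$ such that, for all $e$ and $s$:
\begin{enumerate}
\item[(i)] $X^{[e]}$ has at most one element;
\item[(ii)] if $e$ has not acted by stage $s$, then $X^{[e]}$ has no element $\leq b_s(e)$;
\item[(iii)] if $e$ has acted by stage $s$, then $n_e\in X^{[e]}$.
\end{enumerate}

\emph{Verification.} The set $C$ is c.e.\ and the class $P$ is $\Pi^0_1$. Clearly $C$ satisfies (i) and (iii). It satisfies (ii) because, if $e$ acts at a stage $t>s$, then $n_e>b_t(e)\geq b_s(e)$. So $C\in P$.

Suppose that $W_e$ is the complement of $C$. Then $e$ never acts, since otherwise $\langle e,n_e\rangle\in W_e\cap C$. So $C^{[e]}$ is empty, and $\langle e,b(e)+1\rangle\in W_e$. But this makes $e$ act. Hence $C$ is not computable.

Finally, let $X\in P$, and consider any $e$ with $m_X(e)\leq f(e)$. If $e$ acts, then $X^{[e]}=\{n_e\}=C^{[e]}$ by (i) and (iii). If $e$ never acts, then by (ii) any element of $X^{[e]}$ exceeds $b(e)\geq m_X(e)$. This forces $X^{[e]}=\emptyset=C^{[e]}$. So if $f$ dominates $m_X$, then $X$ and $C$ differ in only finitely many columns, and by (i) they differ finitely.
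\end{proof}

\subsection{Finding the common subgroup}

Say that a function \emph{bounds} an existentially closed group $M$ if it dominates $m_X$ for every set $X$ that $M$ records.

\begin{lemma}\label{bound}
From a copy of an existentially closed group $M$ one can uniformly compute a function $g_M$ that bounds $M$.
\end{lemma}

\begin{proof}
With $(X_k)$ as in Proposition~\ref{record}(2), take $g_M(e)=\max_{k\leq e}m_{X_k}(e)$.
\end{proof}

\begin{theorem}\label{Hf}
For every function $f\leT0'$ there is a finitely presented group $H_f$, with unsolvable word problem, that embeds in every existentially closed group bounded by $f$.
\end{theorem}

\begin{proof}
Take $C$ and $P$ from Lemma~\ref{trap}. By Lemma~\ref{fp}, there is a finitely presented group $H_f$ with $W(H_f)\eqT C$.

Suppose that $f$ bounds $M$. By Proposition~\ref{record}(1), $M$ records some $X\in P$. Since $f$ dominates $m_X$, the set $X$ differs finitely from $C$. So $W(H_f)$ is c.e.\ and $X$-computable, and $H_f$ embeds in $M$ by Proposition~\ref{record}(3).
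\end{proof}

\ThmB*

\begin{proof}
In case (1), let $\mathcal M=(M_i)_{i<\omega}$. By Lemma~\ref{bound}, the given degree computes $g(e)=\max_{i\leq e}g_{M_i}(e)$. Choose $f\leT0'$ dominating $g$. In case (2), choose a $0'$-computable function dominating $g_M$ for each $M\in\mathcal M$, and let $f$ be the maximum of these functions. In both cases $f$ bounds every member of $\mathcal M$, and Theorem~\ref{Hf} applies.
\end{proof}

There is also a version whose hypothesis concerns only the finitely generated subgroups. It uses Ku\v cera's theorem that any two $\Delta^0_2$ sets of PA degree compute a common noncomputable c.e.\ set (\cite{Kucera88}; see also \cite[Section 4.2]{Nies}). It gives a second proof that $0'$ computes no relatively atomic pair.

\begin{cor}
Let $M$ and $N$ be existentially closed groups whose finitely generated subgroups all have $0'$-computable word problem. Then some finitely presented group with unsolvable word problem embeds in both.
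\end{cor}

\begin{proof}
By Proposition~\ref{record}(1), each group records a completion of Peano arithmetic. A recorded set is computable from the word problem of the recording triple, so both completions are $\Delta^0_2$. They therefore compute a common noncomputable c.e.\ set. Apply Lemma~\ref{fp} and Proposition~\ref{record}(3).
\end{proof}

\section{Building relatively atomic groups from a hyperimmune degree}

It remains to show that domination is the only obstruction. We prove this over an arbitrary oracle $B\geT0'$.

\begin{theorem}\label{build}
Let $B\geT0'$, and let the degree of $A$ be hyperimmune over that of $B$. Then $A$ computes an existentially closed group $M$ such that:
\begin{enumerate}
\item every finitely generated subgroup of $M$ with $B$-computable word problem has solvable word problem;
\item $A\leT B\oplus W(\tup c)$ for some triple $\tup c\in M$.
\end{enumerate}
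In particular, $M$ is relatively atomic with every $B$-computable existentially closed group.
\end{theorem}

This extends the final theorem of \cite{Scott}, in which $A$ is c.e.\ in and strictly above $B$, and $M$ is built against one given $B$-computable group.

Throughout this section, a \emph{condition} is a $G$-condition for the trivial group $G$. The set of conditions and the maps $E_s$ are uniformly $0'$-computable. Write $p\vdash\chi$ if $\chi$ follows from $p$ and the group axioms; this relation is c.e. A set of conditions is \emph{dense} if every condition is contained in one of its members.

\subsection{Omitting and coding}

The first lemma is Macintyre's omitting argument \cite{Mac}.

\begin{lemma}\label{dense}
Let $\tup d$ be a tuple of words in $\cC$, and let $Y\leT B$ be a noncomputable set of words in $|\tup d|$ letters. Then there is a dense $B$-c.e.\ set of conditions, each of which implies $W(\tup d)\neq Y$.
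\end{lemma}

\begin{proof}
Take the conditions that contain $w(\tup d)\neq1$ for some $w\in Y$, or $w(\tup d)=1$ for some $w\notin Y$. Suppose that a condition $p$ has no extension of this kind. Then $p\vdash w(\tup d)=1$ for all $w\in Y$, and $p\vdash w(\tup d)\neq1$ for all $w\notin Y$. Since $p$ is consistent, a search for proofs computes $Y$, a contradiction.
\end{proof}

The second lemma provides places at which to code $A$. It adapts the usual method of coding into $\Pi^0_1$ classes by the recursion theorem, as in \cite{Kucera89}.

\begin{lemma}\label{coding}
There are a condition $p_0$, a triple of constants $\tup c$ and a computable function $p\mapsto n(p)$ such that, for every condition $p\supseteq p_0$, both
\[
p^0=p\cup\{\theta_{n(p)}(\tup c)=1\}\qquad\text{and}\qquad p^1=p\cup\{\theta_{n(p)}(\tup c)\neq1\}
\]
are conditions.
\end{lemma}

\begin{proof}
Let $(\varphi_n)$ list the partial computable functions. Let $T$ contain $\theta_n=1$ when $\varphi_n(0)=0$, and $\theta_n=1\to\bot$ when $\varphi_n(0)=1$. By Lemma~\ref{theta}, $T$ is satisfied in some group. So $p_0=\sigma_T(\tup c,\tup d)$, for distinct constants $\tup c,\tup d$, is a condition, and it implies $T(\tup c)$.

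By the recursion theorem with parameters, there is a computable function $n(p)$ such that $\varphi_{n(p)}(0)$ behaves as follows. It searches for a proof from $p$ of either $\theta_{n(p)}(\tup c)\neq1$ or $\theta_{n(p)}(\tup c)=1$. On finding one, it outputs $0$ in the first case and $1$ in the second.

If $p\supseteq p_0$ and the search halts, then by the definition of $T$, $p$ also implies the opposite statement. So if $p$ is a condition, it implies neither statement.
\end{proof}

For a binary string $\tau$, define $p^\tau$ by iteration: $p^\lambda=p$ and $p^{\tau i}=(p^\tau)^i$.

\subsection{The construction}

We will meet every dense $B$-c.e.\ set of conditions. The timing of the searches follows Kurtz's proof that hyperimmune degrees compute weakly $1$-generic sets \cite{Kurtz}. At each stage we code one bit of $A$ and the index of the set being met, so that the construction can be recovered from $B\oplus W(\tup c)$.

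\begin{proof}[Proof of Theorem~\ref{build}]
Fix a nondecreasing function $h\leT A$ that no $B$-computable function dominates. For a condition $p$, run a $B$-computable search for a condition $q\supseteq p$ in the $e$th $B$-c.e.\ set $W_e^B$. Let $\rho_e(p)$ be the first one found, and let $\tm_e(p)$ be the number of steps taken. If none is found, put $\tm_e(p)=\infty$. Write $\#p$ for the code of $p$.

\medskip
\noindent\emph{Construction.} We define conditions $p_s\subseteq q_s$ and numbers $m_0<m_1<\cdots$ with $\#p_s\leq m_s$. Take $p_0$ from Lemma~\ref{coding}, and let $m_0=\#p_0$.

At stage $s$, put $r_k=p_s^{A(s)1^k0}$ for each $k\leq s+1$. For $m>m_s$, let $k(m)$ be the least $e\leq s$ that has not been served at an earlier stage and satisfies $\tm_e(r_e)\leq h(m)$. If there is no such $e$, let $k(m)=s+1$. Put
\[
q(m)=\begin{cases}\rho_{k(m)}(r_{k(m)})&\text{if }k(m)\leq s,\\ r_{s+1}&\text{otherwise.}\end{cases}
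\]
Since $h$ is nondecreasing, $k(m)$ is nonincreasing, and so $q(m)$ is eventually constant. Hence there is a least $m>m_s$ with $\#E_s(q(m))\leq m$. For this $m$, set
\[
m_{s+1}=m,\qquad k_s=k(m),\qquad q_s=q(m),\qquad p_{s+1}=E_s(q_s).
\]
If $k_s\leq s$, say that $k_s$ is \emph{served} at stage $s$.

\medskip
\noindent\emph{Verification.} Since $B\leT A$, the construction is $A$-computable. Lemma~\ref{henkin} gives an $A$-computable existentially closed group $M$ satisfying every $p_s$.

We claim that $e$ is served whenever $W_e^B$ is a dense set of conditions. Suppose not. By density, and because $B\geT0'$, the function
\[
t(m)=\max\bigl\{\tm_e(p^{i1^e0}):i<2,\ p\supseteq p_0\text{ a condition},\ \#p\leq m\bigr\}
\]
is total and $B$-computable, where $\max\emptyset=0$. Each number is served at most once. So we may choose $s_0\geq e$ such that no number below $e$ is served at any stage $s\geq s_0$.

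Since $t$ does not dominate $h$, there is $m>m_{s_0}$ with $t(m)<h(m)$. Take $s\geq s_0$ with $m_s<m\leq m_{s+1}$. Then $\#p_s\leq m$, so at stage $s$ we have
\[
\tm_e(r_e)\leq t(m)<h(m)\leq h(m_{s+1}).
\]
Thus $k_s\leq e$. By the choice of $s_0$ we get $k_s=e$, a contradiction. This proves the claim.

So $M$ satisfies a member of every dense $B$-c.e.\ set of conditions. Suppose that a tuple of $M$, given by words $\tup d$, had a word problem $Y$ that was $B$-computable but not computable. Then Lemma~\ref{dense} would give $W(\tup d)\neq Y$. This proves (1).

For (2), we recover $p_s$ by recursion from $B\oplus W(\tup c)$. If $M$ satisfies a condition $p\supseteq p_0$, then it satisfies exactly one of $p^0$ and $p^1$, and $W(\tup c)$ tells us which. Now $M$ satisfies $p_s^{A(s)1^{k_s}0}$. So, starting from $p_s$, we can read off $A(s)$, and then read further bits up to the next $0$ to find $k_s$. This determines $r_{k_s}$. Using $B$, we then compute $q_s$, which is $\rho_{k_s}(r_{k_s})$ if $k_s\leq s$ and is $r_{s+1}$ otherwise. Finally we compute $p_{s+1}=E_s(q_s)$. This procedure yields every bit of $A$.
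\end{proof}

\subsection{The characterisation}

We can now put the two halves together.

\ThmC*

\begin{proof}
By Theorem~\ref{A} for the trivial group, every copy of an existentially closed group computes $0'$, and some existentially closed group $N$ is $0'$-computable. In particular, each of the five conditions implies $\da\geq0'$.

Assume (1), and apply Theorem~\ref{build} with $B=0'$ and $A\in\da$. The resulting group $M$ is $A$-computable. Every copy of $M$ computes both $0'$ and $W(\tup c)$, and hence computes $A$. So $M$ has degree $\da$, and (5) holds.

Let $M$ witness (5). Then $M$ and $N$ are relatively atomic, which gives (2). Finitely presented groups have c.e.\ word problem, so $M$ also witnesses (4). Listing a relatively atomic pair with repetitions shows that (2) implies (3).

Finally, if $\da$ is $0'$-dominated, then (3) and (4) both fail by Theorem~\ref{B}. So each of them implies (1).
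\end{proof}

\begin{rem}
The uniformity in Theorem~\ref{B}(1) cannot be dropped. Every finitely generated group $H$ with unsolvable word problem is omitted by some $0'$-computable existentially closed group. This is immediate if $W(H)\not\leT0'$. Otherwise, the dense sets of Lemma~\ref{dense} for $Y=W(H)$ are $0'$-c.e.\ uniformly in $\tup d$, and we can choose $q_s$ in the $s$th of them in Lemma~\ref{henkin}.
\end{rem}

In the pairs we have built, one of the two groups is $0'$-computable. By Theorem~\ref{B}, a pairwise relatively atomic family has at most one such member. So our construction does not settle the following.

\begin{quest}
Does every degree that is hyperimmune over $0'$ compute three pairwise relatively atomic existentially closed groups?
\end{quest}

\end{document}
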